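\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\lct}{\mathrm{lct}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof that all longest cycles intersect\\ in partial 3-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Guti\'errez's theorem that every
2-connected partial 3-tree has a vertex lying on all of its longest cycles.
\end{abstract}

\section{Introduction}

Any two longest cycles of a 2-connected graph share at least two vertices.
Yet there may be no vertex that lies on all of them: each vertex of the
Petersen graph is missed by some longest cycle. A common vertex does exist in
several classes of 2-connected graphs, among them dually chordal
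graphs~\cite{Jobson16}, 3-trees~\cite{Fernandes17}, and series-parallel
graphs~\cite{Gutierrez19}. Guti\'errez~\cite{Gutierrez18,Gutierrez21} proved
that it exists in every 2-connected partial 3-tree, that is, in every
2-connected graph of treewidth at most~3.

The proof in~\cite{Gutierrez21}, the only complete account we know of,
classifies the ways in which longest cycles can cross a bag of a tree
decomposition and each triple in that bag. It also needs a separate induction,
a further case analysis at an edge of the tree, and the result for
treewidth~2. Here we replace all of this by a single descent. We take a
connected set that has at most three neighbors and meets every longest cycle,
and we show that it can be made smaller unless all longest cycles have a common
vertex. Only one configuration has to be examined, and no result
of~\cite{Gutierrez21} is assumed.

Some ingredients come from earlier work. Following a component through a
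decomposition is the usual argument for havens~\cite{SeymourThomas93};
related arguments for longest paths and cycles appear in~\cite{RautenbachS14}
and~\cite[Lemma~6.2]{Gutierrez21}. Lemma~\ref{lem:exchange} is a classical
rerouting argument (see Gr\"otschel~\cite{Groetschel84}) that is used
throughout~\cite{Gutierrez21}. Lemma~\ref{lem:narrow} is a general form
of~\cite[Lemma~6.1]{Gutierrez21}, and Lemma~\ref{lem:half} builds on the
comparisons with half a longest cycle in the proof
of~\cite[Theorem~4.2]{Gutierrez21}. Our notation for the parts of a cycle is
also adapted from that paper.

Section~\ref{sec:cycles} fixes the terminology for paths and cycles, and
Section~\ref{sec:trees} gives the one property of partial 3-trees that we need.
Section~\ref{sec:theorem} states the main lemma (Lemma~\ref{lem:main}) and
deduces the theorem (Theorem~\ref{thm:main}). The main lemma is proved in
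Section~\ref{sec:mainlemma} from three auxiliary lemmas, whose proofs are in
Section~\ref{sec:aux}. Section~\ref{sec:remarks} closes with some remarks.
All graphs are finite and simple.

\section{Paths and Cycles}\label{sec:cycles}

We write $|P|$ for the number of edges of a path or cycle $P$, and $L$ for the
length of a longest cycle of the graph $G$ under discussion. The
\emph{interior} of a path is the set of its vertices other than its ends, and
these are its \emph{inner} vertices. An \emph{arc} of a cycle is a path
contained in it. Two subgraphs or vertex sets \emph{meet} if they have a common
vertex; otherwise each \emph{avoids} the other.

A set of vertices is a \emph{transversal} if it meets every longest cycle, and
$\lct(G)$ is the least size of a transversal. So $\lct(G)>1$ means that every
vertex is avoided by some longest cycle. We include the usual proof of the
following standard fact.

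\begin{proposition}\label{prop:two}
In a 2-connected graph, any two longest cycles $C$ and $D$ have at least two
common vertices.
\end{proposition}

\begin{proof}
Otherwise, by 2-connectivity, there are two disjoint paths from $C$ to $D$ with
no inner vertex in $C\cup D$, where one path is trivial if $C$ and $D$ meet.
In each of $C$ and $D$, take a longest arc between the ends of these paths.
The two arcs and the two paths form a cycle of length greater than $L$.
\end{proof}

\section{Partial 3-trees and Components}\label{sec:trees}

A \emph{3-tree} is a graph built from a triangle by repeatedly adding a new
vertex joined to the three vertices of an existing triangle. A \emph{partial
3-tree} is a subgraph of a 3-tree.

We identify a component with its vertex set. For $K\subseteq V(G)$, let $N(K)$
be the set of vertices outside $K$ that are adjacent to a vertex of $K$; we
call them the \emph{neighbors} of $K$. We say that $K$ is \emph{narrow} if
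$G[K]$ is connected and $|N(K)|\le 3$.

\begin{proposition}\label{prop:order}
The vertices of a partial 3-tree $G$ can be listed as $v_1,\dots,v_n$ so that,
for $0\le i\le n$, every component of $G-\{v_1,\dots,v_i\}$ is narrow.
\end{proposition}

\begin{proof}
The restriction of such a list to a subgraph has the same property, because
passing to a subgraph can only shrink or split components and remove neighbors.
So let $G$ be a 3-tree, and list its vertices in the order of construction.
Let $U=\{v_1,\dots,v_i\}$. The assertion is clear for $i\le 3$. For $i>3$, add
$v_{i+1},\dots,v_n$ one at a time and watch the components outside $U$.
Suppose that the new vertex is joined to the triangle $T$. If $T\subseteq U$,
it forms a new component with three neighbors. Otherwise $T\setminus U$ lies in
one component, of which all vertices of $T\cap U$ are already neighbors. The
new vertex joins that component and gives it no new neighbor.
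\end{proof}

\section{Proof of the main theorem}\label{sec:theorem}

The step of the descent is the following lemma, proved in
Section~\ref{sec:mainlemma}. It makes no assumption on treewidth.

\begin{lemma}\label{lem:main}
Let $G$ be a 2-connected graph with $\lct(G)>1$. Let $K$ be a narrow
transversal and let $d\in K$. If all components of $G[K]-d$ are narrow, then
one of them is a transversal.
\end{lemma}

\begin{theorem}[Guti\'errez]\label{thm:main}
Every 2-connected partial 3-tree $G$ has a vertex that lies on all of its
longest cycles.
\end{theorem}

\begin{proof}
Suppose that $\lct(G)>1$. List the vertices as in
Proposition~\ref{prop:order}, and let $G_i=G-\{v_1,\dots,v_i\}$. The only
component of $G_0$ is a transversal, while $G_n$ has no components. Let $i<n$
be largest such that some component $K$ of $G_i$ is a transversal. Then
$v_{i+1}\in K$, since otherwise $K$ would be a component of $G_{i+1}$.
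The set $K$ is narrow. The components of $G[K]-v_{i+1}$ are components of
$G_{i+1}$, so they are narrow too. By Lemma~\ref{lem:main}, one of them is a
transversal, contrary to the choice of $i$.
\end{proof}

\section{Proof of the main lemma}\label{sec:mainlemma}

In this section and the next, $G$ is a 2-connected graph with $\lct(G)>1$.
We use three auxiliary lemmas, which are proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:exchange}
Let $v$ be a common vertex of longest cycles $C$ and $D$. Let $P$ be an arc of
$C$ from $v$ to $x\ne v$ that meets $D$ only in $v$. Let $Q$ be an arc of $D$
from $v$ to $y\ne v$ that meets $C$ only in $v$. Then every path from $x$ to
$y$ has an inner vertex in $C\cup D$.
\end{lemma}

\begin{lemma}\label{lem:narrow}
Two longest cycles that both meet a narrow set $K$ have a common vertex in $K$.
\end{lemma}

\begin{lemma}\label{lem:half}
If an arc of a longest cycle has length at least $L/2$, then its interior is a
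transversal.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Call $(K,d)$ a \emph{bad pair} if $K$ is a narrow transversal, $d\in K$, and
every component of $G[K]-d$ is narrow but is not a transversal. Suppose that a
bad pair exists.

Given a bad pair $(K,d)$, put $W=N(K)\cup\{d\}$ and call the components of
$G[K]-d$ its \emph{cells}. As $G[K]$ is connected, the cells are exactly the
components of $G-W$ that have $d$ as a neighbor. In particular, a cell has at
most two neighbors other than $d$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:short}
\begin{gathered}
\text{an arc of a longest cycle whose interior is empty}\\
\text{or contained in a cell has length less than $L/2$.}
\end{gathered}
\end{equation}
The first two claims hold for every bad pair.

\begin{claim}\label{cl:three}
Every longest cycle that avoids $d$ meets at least two cells. Every longest
cycle has at least three vertices in $W$.
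\end{claim}

\begin{proof}
Let $C$ be a longest cycle avoiding $d$. As $K$ is a narrow transversal,
Lemma~\ref{lem:narrow} shows that every longest cycle meets $C$ in
$K\setminus\{d\}$. So the union of the cells met by $C$ is a transversal, and
there must be at least two such cells.

Now let $C$ be any longest cycle, and suppose that it has at most two vertices
in $W$. Split $C$ into two arcs with no inner vertex in $W$. The interior of
each arc is empty or contained in a component of $G-W$. If $C$ contains $d$,
then $d$ is an end of both arcs, so these components are cells. If $C$ avoids
$d$, they are cells because $C$ meets two cells. By~\eqref{eq:short}, both arcs
are shorter than $L/2$, which is impossible.
\end{proof}

Since some longest cycle avoids $d$, it follows that $|W|=4$. Write
$W=\{a,b,c,d\}$. The set $W$ cuts each longest cycle $C$ into three or four
arcs, called its \emph{parts}. There is at most one part with given ends $u$
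and $v$; we call it the \emph{$uv$-part} and denote it by $C_{uv}$. A part that
is not a single edge \emph{lies in} the component of $G-W$ containing its
interior, and its ends are neighbors of that component.

A longest cycle that avoids a vertex of $W$ has one part for each pair of the
other three vertices. Hence, if it avoids $d$ and meets a cell $Z$, then
exactly one of its parts lies in $Z$, and the ends of this part are the two
neighbors of $Z$ other than $d$.

\begin{claim}\label{cl:link}
Let $F$ be a longest cycle that avoids $d$ and meets a cell $Z$, and let
$u\in N(Z)\setminus\{d\}$. If a longest cycle $H$ avoids $Z$ and has a
$ud$-part, then the interior of $H_{ud}$ meets $F$.
\end{claim}

\begin{proof}
Suppose not. Then $H_{ud}$ meets $F$ only in $u$. Let $R$ be a shortest path in
$G[Z\cup\{d\}]$ from $d$ to $F$, and let $x\in Z$ be its last vertex. The part
of $F$ lying in $Z$ has $u$ as an end. Its subpath $P$ from $u$ to $x$ meets
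$H$ only in $u$. Since $R$ has no inner vertex in $F\cup H$, the paths $P$,
$H_{ud}$, and $R$ contradict Lemma~\ref{lem:exchange}.
\end{proof}

Now choose a bad pair $(K,d)$ and a longest cycle $C$ avoiding $d$ so that,
over all such choices, $C$ meets as few cells as possible.

\begin{claim}\label{cl:two}
The cycle $C$ meets exactly two cells.
\end{claim}

\begin{proof}
Otherwise, by Claim~\ref{cl:three}, all three parts of $C$ lie in cells. A
component of $G-W$ that is not a cell is then avoided by $C$, and its neighbors
are among $a,b,c$. So every component of $G-W$ is narrow, and none is a
transversal.

Let $K'$ be the component of $G-\{a,b,d\}$ containing $c$. It contains the
cells in which $C_{ac}$ and $C_{bc}$ lie, so $N(K')=\{a,b,d\}$. It also
contains the interior of the arc $C_{ac}\cup C_{bc}$, which is longer than
$L/2$ by~\eqref{eq:short}. Thus $K'$ is a transversal by Lemma~\ref{lem:half},
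and $(K',c)$ is a bad pair with the same set $W$.

Let $D$ be a longest cycle avoiding $c$. By minimality, $D$ meets three cells
of $(K',c)$. That is, every part of $D$ lies in a component of $G-W$ having $c$
as a neighbor. The component in which $C_{ab}$ lies has neighbors $a,b,d$, so
$D$ avoids it. The component in which $D_{ab}$ lies has neighbors $a,b,c$, so
it is not a cell of $(K,d)$, and $C$ avoids it. Hence
\[
C_{ab}\cup D_{ad}\cup D_{bd}\qquad\text{and}\qquad D_{ab}\cup C_{ac}\cup C_{bc}
\]
are cycles. Their lengths add up to $2L$, so both are longest. The second
avoids $d$ and meets only two cells of $(K,d)$, contrary to minimality.
\end{proof}

Name $a,b,c$ so that $C_{ab}$ lies in a cell $X$ and $C_{ac}$ lies in a cell
$Y$ (Figure~\ref{fig:cells}). Then
\[
N(X)=\{a,b,d\},\qquad N(Y)=\{a,c,d\},\qquad\text{and $C_{bc}$ avoids $K$.}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
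\coordinate (a) at (0,3);
\coordinate (b) at (-3,0);
\coordinate (c) at (3,0);
\coordinate (d) at (0,0.8);
\fill[black!8] (a)--(b)--(d)--cycle;
\fill[black!16] (a)--(c)--(d)--cycle;
\draw[thick] (a) to[bend left=20] (b);
\draw[thick] (a) to[bend right=20] (c);
\draw[thick] (b) to[bend right=18] node[below] {$C_{bc}$} (c);
\draw[thick,dashed] (b) to[bend left=20] (d);
\draw[thick,dashed] (c) to[bend right=20] (d);
\foreach \p in {a,b,c,d} \fill (\p) circle (2.5pt);
\node[above] at (a) {$a$};
\node[left] at (b) {$b$};
\node[right] at (c) {$c$};
\node[below] at (d) {$d$};
\node at (-0.35,1.4) {$X$};
\node at (0.35,1.4) {$Y$};
\end{tikzpicture}
\caption{The cells $X$ and $Y$ and the cycle $C$ (solid). The dashed paths and
$C_{bc}$ form the cycle $D$ of Claim~\ref{cl:D}.}
\label{fig:cells}
\end{figure}

\begin{claim}\label{cl:meet}
Every longest cycle with a $bd$-part meets $X$, and every longest cycle with a
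$cd$-part meets $Y$.
\end{claim}

\begin{proof}
Suppose that a longest cycle $H$ has a $bd$-part and avoids $X$. By
Claim~\ref{cl:link}, the interior of $H_{bd}$ meets $C$. So $H_{bd}$ lies in a
cell that is met by $C$ and has $b$ as a neighbor. The only such cell is $X$, a
contradiction. The second assertion is symmetric.
\end{proof}

We now construct two longest cycles that together violate Claim~\ref{cl:link}.

\begin{claim}\label{cl:D}
There is a longest cycle $D$ that has a $bd$-part lying in $X$ and meets no
cell other than $X$ and $Y$.
\end{claim}

\begin{proof}
Let $H$ be a longest cycle avoiding $a$. Its parts are $H_{bd}$, $H_{cd}$, and
$H_{bc}$, and it meets both $X$ and $Y$ by Claim~\ref{cl:meet}. As
$c\notin N(X)$ and $b\notin N(Y)$, the part $H_{bd}$ lies in $X$, the part
$H_{cd}$ lies in $Y$, and $H_{bc}$ avoids $X\cup Y$. Hence
\[
H_{bc}\cup C_{ab}\cup C_{ac}\qquad\text{and}\qquad C_{bc}\cup H_{bd}\cup H_{cd}
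\]
are cycles of total length $2L$. Both are longest, and we take $D$ to be the
second.
\end{proof}

\begin{claim}\label{cl:E}
There is a longest cycle $E$ that avoids both $X$ and $d$.
\end{claim}

\begin{proof}
As $X$ is not a transversal, some longest cycle $H$ avoids it. We may assume
that $H$ contains $d$. By Claim~\ref{cl:meet}, $H$ has no $bd$-part, so its two
parts at $d$ form an arc $R=H_{ad}\cup H_{cd}$. Let $Q$ be the other arc of $H$
between $a$ and $c$.

The interior of $R$ is contained in $K\setminus X$, so
$R\cup C_{ab}\cup C_{bc}$ is a cycle. With~\eqref{eq:short}, this gives
$|R|\le|C_{ac}|<L/2$, and so $|Q|>L/2$. A part of $H$ that is contained in $Q$
and lies in $Y$ would have ends $a$ and $c$. It would thus be all of $Q$,
contrary to~\eqref{eq:short}. So $Q$ avoids $Y$, and $E=Q\cup C_{ac}$ is a
cycle. It has length at least $|Q|+|R|=L$, and it avoids $X$ and $d$.
\end{proof}

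By Claim~\ref{cl:three}, at least two of the three parts of $E$ lie in cells.
So $E_{ab}$ or $E_{bc}$ lies in a cell $Z$, and $b\in N(Z)$. We have $Z\ne X$
because $E$ avoids $X$, and $Z\ne Y$ because $b\notin N(Y)$. Therefore $D$
avoids $Z$. By Claim~\ref{cl:link}, with $F=E$, $H=D$, and $u=b$, the interior
of $D_{bd}$ meets $E$. But this interior is contained in $X$, which $E$ avoids.
This contradiction shows that there is no bad pair.
\end{proof}

\section{Proof of the auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Suppose that $R$ is a path from $x$ to $y$ with no inner vertex in $C\cup D$.
Replacing $P$ by $Q\cup R$ in $C$ gives a cycle, and so does replacing $Q$ by
$P\cup R$ in $D$. As $x\ne y$, these two cycles have total length
$2L+2|R|>2L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Suppose that longest cycles $C$ and $D$ both meet $K$ but have no common vertex
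in $K$. Let $R$ be a shortest path in $G[K]$ from $C$ to $D$, with ends $x$ in
$C$ and $y$ in $D$. It has no inner vertex in $C\cup D$.

The cycle $C$ has at least two vertices in $N(K)$. Otherwise $C-N(K)$ would be
connected, hence contained in $K$, and $C$ would share at most one vertex with
$D$, contrary to Proposition~\ref{prop:two}. So if we follow $C$ from $x$ in
both directions until we first leave $K$, we reach two distinct vertices of
$N(K)$. The same holds for $D$ and $y$. As $|N(K)|\le3$, some vertex $v$ is
reached both from $x$ and from $y$. The two arcs leading to $v$ have all their
other vertices in $K$, so each meets the other cycle only in $v$. Together with
$R$, they contradict Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $P$ be an arc of a longest cycle $C$ with $|P|\ge L/2>1$, and suppose that
a longest cycle $E$ avoids the interior of $P$. By Proposition~\ref{prop:two},
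$P$ is contained in an arc $P_0$ of $C$ that has distinct ends $u$ and $v$ on
$E$ and no inner vertex on $E$. Let $P_1$ and $P_2$ be the two arcs of $E$
between $u$ and $v$. Each forms a cycle with $P_0$, and so has length at most
$L-|P_0|\le L/2$. Since $|P_1|+|P_2|=L$, all of $P_0,P_1,P_2$ have length
exactly $L/2$. Thus any two of them form a longest cycle.

Let $D$ be a longest cycle avoiding $u$. If $D$ avoided the interiors of two of
the three paths, it would meet their union in at most the vertex $v$, contrary
to Proposition~\ref{prop:two}. So the connected graph $D-v$ meets at least two
of the three interiors. Let $R$ be a shortest path in $D-v$ that joins two
different interiors, say those of $P_i$ and $P_j$. Then $R$ has no inner vertex
in $P_0\cup P_1\cup P_2$. Let $P_k$ be the third path. Applying
Lemma~\ref{lem:exchange} to the cycles $P_i\cup P_k$ and $P_j\cup P_k$, with
the subpaths of $P_i$ and $P_j$ from $u$ to the ends of $R$, gives a
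contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Treewidth enters the proof only through Proposition~\ref{prop:order}; the
lemmas hold in every 2-connected graph with no vertex common to all longest
cycles. Theorem~\ref{thm:main} does not extend to partial 4-trees, as the
Petersen graph has treewidth~4. For 2-connected partial 4-trees,
Guti\'errez proved that $\lct(G)\le3$~\cite{Gutierrez19} and conjectured that
$\lct(G)\le2$~\cite{Gutierrez21}. Our argument does not settle this conjecture.
The proof of Lemma~\ref{lem:narrow} relies on the fact that two pairs in a set
of three vertices must overlap, and this fails for four vertices.

\end{document}
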